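\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\let\eps=\varepsilon
\newcommand{\ex}{\mathrm{ex}}

\begin{document}
\title[A Short Proof of the Extremal Theorem for Hamiltonian Cycles]
{A Short Proof of the Extremal Theorem for Hamiltonian Cycles in Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glebov, Person and Weps determined the extremal number and the extremal
hypergraphs for $l$-tight Hamiltonian cycles in large $k$-uniform hypergraphs.
We give a short proof of their theorem for all $k$ and $l$. The cycle is read
off from a random ordering of the vertices, and the only result we quote is
Chernoff's inequality. Their Dirac-type theorem follows from the same argument.
\end{abstract}

\maketitle

\section{Introduction and Results}

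\subsection{Tur\'an-type Results}

A \emph{$k$-graph} $H$ consists of a vertex set and a family of $k$-element
subsets of it, the \emph{edges}. The other $k$-subsets are its
\emph{non-edges}. We write $e(H)$ for the number of edges and $\ex(n,F)$ for the
maximum of $e(H)$ over all $n$-vertex $H$ without a copy of $F$; those $H$ that
attain the maximum are \emph{extremal}. The \emph{link} of a vertex $v$ is the
$(k-1)$-graph on the other vertices obtained by removing $v$ from the edges that
contain it. Its number of edges is the \emph{degree} $\deg(v)$.

Let $k\ge 2$ and $0\le l\le k-1$, and put
\[
 s=k-l,\qquad q=\lfloor k/s\rfloor .
\]
For $n$ divisible by $s$, the \emph{$l$-tight Hamiltonian cycle} $C^{(k,l)}_n$
is the $k$-graph on $\mathbb Z_n$ with the edges
\[
 S_i=\{is+1,\dots,is+k\},\qquad 0\le i<n/s .
\]
For $l=k-1$ it is called \emph{tight}. Note that a tight Hamiltonian cycle
contains $C^{(k,l)}_n$ whenever $s\mid n$. The path $P(k,l)$ is the
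$(k-1)$-graph on $\{1,\dots,qs+l-1\}$ with the $q$ edges
$\{is+1,\dots,is+k-1\}$, $0\le i<q$.

Ore~\cite{Ore} found the extremal number of the Hamiltonian cycle in
$2$-graphs. For tight cycles in $k$-graphs, lower bounds were given by Katona
and Kierstead~\cite{KK} and improved by Tuza~\cite{Tuza}. Glebov, Person and
Weps~\cite{GPW} then settled the problem for large $n$.

\begin{theorem}[Glebov, Person and Weps]\label{thm:turan}
Let $k\ge2$ and $0\le l\le k-1$. If $n$ is sufficiently large and divisible by
$k-l$, then
\[
 \ex\bigl(n,C^{(k,l)}_n\bigr)=\binom{n-1}{k}+\ex\bigl(n-1,P(k,l)\bigr),
\]
and every extremal $k$-graph consists of a clique on $n-1$ vertices and one
further vertex, whose link is $P(k,l)$-free.
\end{theorem}

The proof in~\cite{GPW} is the only one of the full theorem that we know of. It
sets aside the vertices of small degree and covers them by short paths, with the
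help of a bound of Gy\H{o}ri, Katona and Lemons~\cite{GKL}. On the other
vertices it runs the absorbing method: it selects absorbers and a reservoir of
connectors, joins the absorbers into a path, extends this path, and closes it up.
Throughout, the ends of all paths have to satisfy a system of degree conditions.

In this note we prove Theorem~\ref{thm:turan} without connecting or extending
any paths. If some vertex has small degree, a single first moment calculation
gives the whole cycle. Otherwise we take a random cyclic ordering of the
vertices, erase the non-edges that appear in it, and put the few erased vertices
back elsewhere.

Several ingredients are borrowed. The absorbers are those of R\"odl, Ruci\'nski
and Szemer\'edi~\cite{RRS3,RRSk}, which are also used in~\cite{GPW}. From
\cite[Claim~8]{GPW} we take the observation that each non-edge avoiding a vertex
forces an additional edge in its link. Embedding by a first moment calculation
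goes back at least to Sauer and Spencer~\cite{SS}. Erasing bad segments of a
random sequence and counting the possible records of the erasures is the idea of
Grytczuk, Kozik and Micek~\cite{GKM} for nonrepetitive sequences, which builds on
the work of Moser and Tardos~\cite{MT}.

\subsection{Dirac-type Results}

Let $\delta_1(H)$ be the minimum vertex degree of $H$. The second result
of~\cite{GPW} is that $\delta_1(H)\ge(1-\eps)\binom{n-1}{k-1}$ with
$1/\eps=22(1280k^3)^{k-1}$ forces a tight Hamiltonian cycle for large $n$. Our
main lemma gives this as well, with a larger $\eps$.

\begin{theorem}\label{thm:dirac}
Let $k\ge2$ and let $n$ be sufficiently large. Every $n$-vertex $k$-graph $H$
with $\delta_1(H)\ge\bigl(1-\frac1{400k^3}\bigr)\binom{n-1}{k-1}$ has a tight
Hamiltonian cycle.
\end{theorem}

The statement of Theorem~\ref{thm:dirac} is not new. A bound of this kind can be
deduced from the hypergraph packing theorem of Lu and Sz\'ekely~\cite{LS}, which
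rests on the Local Lemma. Much longer arguments give the asymptotically optimal
constant $5/9$ for $k=3$, due to Reiher, R\"odl, Ruci\'nski, Schacht and
Szemer\'edi~\cite{RRRSS}, and the constant $1-\frac1{2(k-1)}+o(1)$ in general,
due to Lang and Sanhueza-Matamala~\cite{LSM}. We use none of these results.

\section{Proofs}

\subsection{Outline of the Proofs}

We fix $k$ and $l$ and abbreviate $C=C^{(k,l)}_n$ and $P=P(k,l)$. The number $n$
is always sufficiently large in terms of $k$ and of the constants $d$ and
$\alpha$ below. Elements of $\mathbb Z_n$ are called \emph{positions}, and a
\emph{segment} of a cyclic sequence is a set of $k$ consecutive entries. A tuple
$(x_1,\dots,x_{2k-2})$ of distinct vertices other than $u$ \emph{absorbs} $u$, or
is an \emph{absorber} of $u$, if any $k$ consecutive entries of
\[
 (x_1,\dots,x_{k-1},u,x_k,\dots,x_{2k-2})
\]
form an edge.

Let $v$ be a vertex of minimum degree in a $k$-graph with at least as many edges
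as in Theorem~\ref{thm:turan}.
\begin{enumerate}
\item If $\deg(v)$ is small, then few non-edges avoid $v$. We put a random copy
of $P$ from the link of $v$ around $v$, and order the other vertices at random.
Lemma~\ref{lem:small} shows that this gives a copy of $C$ with positive
probability.
\item If $\deg(v)$ is large, then every vertex has many absorbers, by
Lemma~\ref{lem:absorbers}.
\item In that case Lemma~\ref{lem:erase} turns a random cyclic ordering into a
tight Hamiltonian cycle. This step alone gives Theorem~\ref{thm:dirac}.
\end{enumerate}

We use Chernoff's inequality in the following form
(see~\cite[Theorem~2.1]{JLR}): a binomial random variable with mean $\mu$ is at
most $(1-\eta)\mu$ with probability at most $e^{-\eta^2\mu/2}$, for $0<\eta<1$.

\subsection{Auxiliary Lemmas}

In this subsection $H$ is a $k$-graph on $n$ vertices. We begin with the links
of $C$. A position $y$ lies in $S_i$ exactly when $is$ is one of
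$y-k,\dots,y-1$ modulo $n$. Hence $y$ lies in at least $q$ consecutive edges, and
removing $y$ from $q$ such edges leaves a copy of $P$. Thus
\begin{equation}\label{eq:links}
 \text{the link of every vertex of $C$ contains $P$.}
\end{equation}
Since $qs\le k<(q+1)s$, the position $z=qs$ lies in $S_0,\dots,S_{q-1}$ and in no
other edge. So the edges of its link form a copy of $P$ on
$W=\{1,\dots,qs+l\}\setminus\{z\}$. The part of $W$ to the left of $z$ lies in
$S_0$, and the part to the right lies in $S_{q-1}$. A segment avoiding $z$ meets
at most one of these parts. Therefore
\begin{equation}\label{eq:trace}
 \text{a segment avoiding $z$ meets $W$ in a subset of an edge of the link of $z$.}
\end{equation}

The first lemma deals with a vertex of small degree.

\begin{lemma}\label{lem:small}
Let $s\mid n$, let $v$ be a vertex whose link contains $N\ge1$ edge-disjoint
copies of $P$, and let $c$ be the number of non-edges avoiding $v$. If $c\le kN$
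and $c\le\frac1{2k}\binom{n-1}{k-1}$, then $H$ contains $C$.
\end{lemma}

\begin{proof}
Define a random bijection $\varphi\colon\mathbb Z_n\to V(H)$ as follows. Put
$\varphi(z)=v$. Choose one of the $N$ copies uniformly at random and map $W$ to it
by an isomorphism, so that all edges of $C$ through $z$ go to edges of $H$. Map
the remaining $m\ge n-2k$ positions to the remaining vertices uniformly at random.

Let $S$ be a segment avoiding $z$, let $j=|S\cap W|$, and let $f$ be a non-edge
avoiding $v$. If $j=0$, then $\Pr[\varphi(S)=f]\le1/\binom mk$. If $j\ge1$, then
by~\eqref{eq:trace} the set $S\cap W$ lies in an edge $D$ of the link of $z$, and
$\varphi(S)=f$ requires $|\varphi(D)\cap f|=j$. At most $\binom kj n^{k-1-j}$ sets
of size $k-1$ meet $f$ in $j$ vertices, and each of them is an edge of at most one
of the $N$ copies. Given the copy, $\varphi(S\setminus W)$ is a uniformly random
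$(k-j)$-subset of $m$ vertices. Hence
\[
 \Pr[\varphi(S)=f]\le\frac{\binom kj n^{k-1-j}}{N}\cdot\frac1{\binom m{k-j}}
 =O\Bigl(\frac1{Nn}\Bigr).
\]
There are $n$ segments, and only $O(1)$ of them meet $W$. So the expected number
of segments that avoid $z$ and are mapped to non-edges is at most
\[
 \frac{nc}{\binom mk}+O\Bigl(\frac c{Nn}\Bigr)
 \le\frac{\binom nk}{2\binom mk}+O\Bigl(\frac1n\Bigr)=\frac12+o(1).
\]
For some $\varphi$ there is no such segment, and this $\varphi$ embeds $C$ in $H$.
\end{proof}

The second lemma is the standard greedy construction of tight paths, carried out
in a link.

\begin{lemma}\label{lem:absorbers}
Let $0<d\le1$. A vertex $u$ with $\deg(u)\ge dn^{k-1}$ has at least
$(d/3)^kn^{2k-2}$ absorbers.
\end{lemma}

\begin{proof}
As long as some $(k-2)$-set lies in at least one but fewer than $dn/2$ edges of
the link of $u$, delete these edges from the link. Each $(k-2)$-set is treated at
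most once, so at least $dn^{k-1}/2$ edges remain. Take any of them as
$\{x_1,\dots,x_{k-1}\}$. For $i=k,\dots,2k-2$ in turn, choose a new vertex $x_i$
that forms a remaining edge with the preceding $k-2$ vertices. These $k-2$
vertices already lie in a remaining edge, so there are at least
$dn/2-2k\ge dn/3$ choices each time. Every tuple obtained in this way absorbs $u$.
\end{proof}

We come to the main lemma.

\begin{lemma}\label{lem:erase}
Let $0<\alpha\le1$ and $\eps=\alpha^2/(300k^3)$. If $H$ has at most
$\eps\binom nk$ non-edges and every vertex has at least $\alpha n^{2k-2}$
absorbers, then $H$ has a tight Hamiltonian cycle.
\end{lemma}

\begin{proof}
Place the vertices on the positions of $\mathbb Z_n$ by a uniformly random
bijection, and put $t=\lfloor\alpha^2n/(40k^3)\rfloor$.

\smallskip
\emph{Finding absorbers.}
Fix $b=\lfloor\alpha n/(8k^2)\rfloor$ disjoint \emph{blocks}, each consisting of
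$2k-2$ consecutive positions. Fix a vertex $u$ and reveal the blocks one at a
time. At most $\alpha n/(4k)$ vertices are ever revealed, and they occur in at most
\[
 (2k-2)\cdot\frac{\alpha n}{4k}\cdot n^{2k-3}\le\frac\alpha2\,n^{2k-2}
\]
absorbers of $u$. So, whatever has been revealed, the tuple on the next block
absorbs $u$ with probability at least $\alpha/2$. The number of blocks absorbing
$u$ therefore stochastically dominates a binomial variable with mean
$\alpha b/2\sim\alpha^2n/(16k^2)$. As $2kt\le\alpha^2n/(20k^2)$, Chernoff's
inequality and a union bound over $u$ show that with probability $1-o(1)$
\begin{equation}\label{eq:blocks}
 \text{every vertex is absorbed by at least $2kt$ blocks.}
\end{equation}

\smallskip
\emph{Erasing non-edges.}
As long as some $k$ positions carry a non-edge and are cyclically consecutive
among the positions not yet erased, erase them. (If there is a choice, follow any
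fixed rule.) We claim that with probability $1-o(1)$
\begin{equation}\label{eq:stop}
 \text{the process stops after fewer than $t$ steps.}
\end{equation}

Suppose that it makes $t$ steps, erasing the sets of positions $I_1,\dots,I_t$ in
this order. We first count the possibilities for the unordered family
$\{I_1,\dots,I_t\}$. Cut the cycle open at a position that lies in none of these
sets. In the resulting linear order, each $I_j$ is an interval of the positions
still present at step $j$. If $I_j$ skips a position, then this position belongs to
some $I_h$ with $h<j$. Moreover $\min I_h>\min I_j$, because otherwise $I_h$ would
have skipped the position $\min I_j$, which was present at step $h$. Hence $I_j$
consists of the first $k$ positions, from $\min I_j$ onwards, that belong to no set
with a larger minimum. So the family can be reconstructed, from right to left, from
the cut and the set of the $t$ minima. This leaves at most $n\binom nt$ possible
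families.

Now fix one such family and reveal the vertices on its $t$ disjoint sets, one set
at a time. Each set receives a uniformly random $k$-subset of at least $n-kt$
vertices, and
\[
 \binom{n-kt}k\ge\binom nk-kt\binom{n-1}{k-1}
 =\Bigl(1-\frac{k^2t}n\Bigr)\binom nk\ge\frac12\binom nk .
\]
Thus all $t$ sets carry non-edges with probability at most $(2\eps)^t$. Since
$2e\eps n/t\to 80e/300<3/4$, the probability that~\eqref{eq:stop} fails is at most
\[
 n\binom nt(2\eps)^t\le n\Bigl(\frac{2e\eps n}t\Bigr)^t\le n\Bigl(\frac34\Bigr)^t=o(1).
\]

\smallskip
\emph{Putting the erased vertices back.}
Fix a placement satisfying~\eqref{eq:blocks} and~\eqref{eq:stop}. When the process
stops, every segment of the remaining cyclic sequence is an edge. Fewer than $kt$
vertices have been erased, so fewer than $kt$ blocks have lost a vertex.
By~\eqref{eq:blocks}, each erased vertex is absorbed by at least $kt$ intact
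blocks. We can therefore greedily assign to the erased vertices distinct intact
blocks that absorb them. Insert each erased vertex in the middle of its block. A
segment of the new sequence that contains an inserted vertex $u$ consists of $u$
and $k-1$ consecutive vertices of its block, so it is an edge. Every other segment
was already a segment before the insertions. We have obtained a tight Hamiltonian
cycle.
\end{proof}

\section{Proofs of Theorem~\ref{thm:turan} and Theorem~\ref{thm:dirac}}

\begin{proof}[Proof of Theorem~\ref{thm:turan}]
By~\eqref{eq:links}, a clique on $n-1$ vertices together with a vertex whose link
is $P$-free does not contain $C$. This gives the lower bound. It remains to show
that every $C$-free $k$-graph $H$ on $n$ vertices with
\begin{equation}\label{eq:edges}
 e(H)\ge\binom{n-1}k+\ex(n-1,P)
\end{equation}
is of this form, since equality then holds in~\eqref{eq:edges}.

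Let $v$ be a vertex of minimum degree. By~\eqref{eq:edges}, $H$ has at most
$\binom{n-1}{k-1}=\frac kn\binom nk$ non-edges. If
$\deg(v)>\frac1{2k}\binom{n-1}{k-1}$, then Lemma~\ref{lem:absorbers} applies to
every vertex with $d=1/(3\cdot k!)$. Lemma~\ref{lem:erase} with $\alpha=(d/3)^k$
then gives a tight Hamiltonian cycle, and hence a copy of $C$. So
$\deg(v)\le\frac1{2k}\binom{n-1}{k-1}$.

Let $c$ be the number of non-edges avoiding $v$, and let $N$ be the maximum number
of edge-disjoint copies of $P$ in the link of $v$. Then
\[
 \ex(n-1,P)+c\le\deg(v)\le\ex(n-1,P)+qN .
\]
The first inequality is~\eqref{eq:edges}, as $e(H)=\binom{n-1}k-c+\deg(v)$. The
second holds because removing the edges of the $N$ copies leaves a $P$-free link.
Thus $c\le qN\le kN$ and $c\le\deg(v)\le\frac1{2k}\binom{n-1}{k-1}$. Since $H$ is
$C$-free, Lemma~\ref{lem:small} forces $N=0$, and then also $c=0$. In other words,
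the link of $v$ is $P$-free and $H-v$ is a clique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dirac}]
Put $\gamma=1/(400k^3)$. Every vertex lies in at most $\gamma\binom{n-1}{k-1}$
non-edges, so $H$ has at most $\gamma\binom nk$ non-edges. For any vertex $u$, a
uniformly random tuple of $2k-2$ distinct other vertices fails to absorb $u$ with
probability at most $k\gamma\le1/1600$. Hence $u$ has at least $0.9\,n^{2k-2}$
absorbers. As $\gamma\le0.9^2/(300k^3)$, Lemma~\ref{lem:erase} applies with
$\alpha=0.9$.
\end{proof}

\section{Concluding Remarks}

Glebov, Person and Weps point out that their cycle is tight except around one
vertex. Our proof gives this refinement too. Lemma~\ref{lem:erase} produces a tight
cycle, and in the ordering found in Lemma~\ref{lem:small} every segment avoiding
$v$ is an edge, whether or not it belongs to $C$.

Lemmas~\ref{lem:absorbers} and~\ref{lem:erase} allow far more non-edges than
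Theorem~\ref{thm:turan} requires. They show that, for every $d\in(0,1]$ and large
$n$, a $k$-graph with $\delta_1(H)\ge dn^{k-1}$ and at most
$\frac{(d/3)^{2k}}{300k^3}\binom nk$ non-edges has a tight Hamiltonian cycle.

It was conjectured in~\cite{GPW} that an analogue of Theorem~\ref{thm:turan} holds
for every spanning $k$-graph of bounded degree. Alon and Yuster~\cite{AY} proved
this for $k=2$ and gave a counterexample for $k=3$. In their example all links but
one are non-bipartite graphs, so a link of positive density need not contain them.
For cycles, Lemma~\ref{lem:absorbers} rules out this obstruction.

\end{document}
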